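\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\title{Covariance matrix estimation with missing observations\\ at the complete-data rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When each entry of a sample is observed with probability $\delta$, the known oracle inequalities for covariance estimation reduce the sample size from $n$ to $\delta^2n$. We show that this loss concerns only the variance lying outside a delocalized subspace. Under a fourth moment assumption, a polynomial-time procedure attains the complete-data Frobenius rate whenever that variance is at most a fraction $\delta$ of the trace. For arbitrary covariance matrices, the same procedure satisfies an oracle inequality with no logarithm and with a trace in place of the rank. Matching lower bounds give the minimax rates between the two regimes, in the Frobenius and spectral norms, up to constants.
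\end{abstract}

\section{Introduction}

Consider independent copies $X_1,\dots,X_n$ of a centered random vector $X\in\R^p$ with covariance matrix $\Sigma$. Each entry is revealed with a known probability $\delta\in(0,1]$. The data are i.i.d.\ Bernoulli$(\delta)$ indicators $\delta_{i,j}$, independent of the $X_i$, together with
\begin{equation}
Y_i^{(j)}=\delta_{i,j}X_i^{(j)},\qquad 1\le i\le n,\ 1\le j\le p .
\end{equation}

Lounici \cite{L} applied a nuclear norm penalty to an unbiased version of the sample covariance matrix. For sub-gaussian $X$, and for $\delta^2n$ larger than the effective rank $\tr(\Sigma)/\|\Sigma\|_\infty$ by a squared logarithm, he proved that with probability at least $1-1/(2p)$,
\begin{align}
\|\hat\Sigma^\lambda-\Sigma\|_2^2&\le\inf_{S\succeq0}\Big\{\|S-\Sigma\|_2^2+C\,\frac{\|\Sigma\|_\infty\rank(S)\tr(\Sigma)\log(2p)}{\delta^2n}\Big\},\label{old}\\
\|\hat\Sigma^\lambda-\Sigma\|_\infty^2&\le C\,\frac{\|\Sigma\|_\infty\tr(\Sigma)\log(2p)}{\delta^2n}.\label{old2}
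\end{align}
Here $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the Frobenius and spectral norms. The underlying deviation bound was sharpened in \cite{KZ,LP}. Abdalla \cite{A} removed the logarithm from \eqref{old2} under a fourth moment assumption, with a computationally intractable estimator. All these bounds contain $\delta^2n$, and the lower bound of \cite{L} shows that this is unavoidable when only the effective rank is constrained. The matrices used in that lower bound are supported on few coordinates, so that the observed entries say little about the missing ones.

The opposite situation is that of matrix completion \cite{CR,G}. If the data matrix has exactly low rank and is incoherent, the missing entries can be recovered and nothing is lost; see \cite{ZWS} for a related result on principal components. This does not settle the approximately low-rank case. Completion is stable under perturbations \cite{KLLST}, but the sample covariance of imputed data is in general inconsistent \cite{CBN}. Precise results exist for spiked models with independent noise \cite{ZCW,YCF}. They involve the condition number of the signal, and the variances in \cite{YCF} contain terms of order $(1-\delta)/(\delta n)$ even without noise.

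We connect the two situations through one quantity, the variance $\tau(\Sigma)$ left outside the best delocalized subspace of moderate dimension (Definition \ref{def}). It is defined for every $\Sigma$ and never exceeds $\tr(\Sigma)$. Theorem \ref{main} gives a polynomial-time estimator, which uses no knowledge of $\Sigma$, such that
\begin{equation}\label{simple}
\E\|\hat\Sigma-\Sigma\|_2\le \frac{C}{\sqrt n}\Big(\tr(\Sigma)+\frac{\tau(\Sigma)}{\delta}\Big).
\end{equation}
So $\delta$ disappears from the rate when $\tau(\Sigma)\le\delta\tr(\Sigma)$, and this can happen even if $\delta^2n\to0$. For general $\Sigma$, the same estimator satisfies a version of \eqref{old} in expectation, with $\|\Sigma\|_\infty\rank(S)\log(2p)$ replaced by $\tr(S)$. A second estimator improves \eqref{old2} in the manner of \eqref{simple}.

The procedure rests on an imputation rule that has no bias, whatever its quality. A \emph{mask of rate $q$} is a diagonal matrix whose entries are independent Bernoulli$(q)$ variables divided by $q$. Given a matrix $B$ and independent masks $\Delta_1,\dots,\Delta_L,\Delta$ supported on the observed coordinates, set $M_0=0$ and
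\begin{equation}\label{imp}
M_l=B\big(M_{l-1}+\Delta_l(X-M_{l-1})\big),\qquad R=X-M_L,\qquad Z=M_L+\Delta R .
\end{equation}
Then $\E[Z\mid X]=X$. A second copy $Z'$, built from the same $X$ with independent masks, gives the unbiased estimator
\begin{equation}\label{G}
G(B)=\tfrac12\big(ZZ'^\top+Z'Z^\top\big)
\end{equation}
of $\Sigma$. Its variance is small when $BX$ is close to $X$, and we learn such a $B$ from the data.

Several ingredients are borrowed. The last step of \eqref{imp} is augmented inverse probability weighting \cite{RRZ}. The recursion is a variant of the golfing scheme \cite{G}, with the observations split as in \cite{CLMW}. To learn $B$ we use a relaxation of Fantope type \cite{VCLR} and discard rows with large residuals, as in \cite{KLLST}. Estimating eigenvectors on a separate part of the sample appears in \cite{Lam}.

Section \ref{tools} fixes the notation and collects known tools. Section \ref{oracle} describes the estimator and states the upper bounds. Section \ref{lower} gives the lower bounds, and the proofs are in Section \ref{proofs}.

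\section{Tools and definitions}\label{tools}

We write $|x|_m$ for the $\ell_m$-norm and $\|A\|_m$ for the Schatten $m$-norm. The cone of positive semidefinite $p\times p$ matrices is $\mathcal S_p$, and $\sigma_1\ge\sigma_2\ge\cdots$ are the eigenvalues of $\Sigma$, which we take to be nonzero. The diagonal part of $A$ is $\diag(A)$. For an orthogonal projection $P$ we put $P^\perp=I-P$. Throughout, $N=\delta^2n$.

\begin{assumption}\label{ass}
For a known $\kappa\ge3$ and all $u\in\R^p$, we have $\E\langle X,u\rangle^4\le\kappa\,(u^\top\Sigma u)^2$.
\end{assumption}

This is weaker than the sub-gaussian assumption of \cite{L}. Unless stated otherwise, the constants $C,c>0$ depend only on $\kappa$. Spectral decomposition and the Cauchy--Schwarz inequality give
\begin{equation}\label{quad}
\E\,(X^\top QX)(X^\top Q'X)\le\kappa\tr(Q\Sigma)\tr(Q'\Sigma),\qquad Q,Q'\in\mathcal S_p .
\end{equation}

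\begin{definition}\label{def}
Let $L\ge\log(e/\delta)$ be an integer, by default the smallest one. Let $c_0=c_0(\kappa)\le1/16$ be the small constant fixed in Section \ref{pflearn}. Set
\[
k=\Big\lfloor\frac{c_0\delta n}{L^2}\Big\rfloor,\qquad \mu=\frac{c_0\delta}{L},\qquad
\B=\Big\{B:\ 0\preceq B\preceq I,\ \tr B\le k,\ \max_jB_{jj}\le\mu\Big\},
\]
and
\[
\tau(\Sigma)=\min\big\{\tr(\Sigma P^\perp):\ P\in\B\text{ is an orthogonal projection}\big\}.
\]
For $0<a\le T$ and $0\le\tau\le T$, let
\[
\mathcal C(a,T,\tau)=\{\Sigma\in\mathcal S_p:\ \|\Sigma\|_\infty\le a,\ \tr(\Sigma)\le T,\ \tau(\Sigma)\le\tau\}.
\]
\end{definition}

The choice $P=0$ is allowed. A projection of rank $r$ satisfying the usual incoherence condition $P_{jj}\le\mu_0r/p$ belongs to $\B$ once $\delta p\ge C\mu_0rL$ and $\delta n\ge CrL^2$.

We use four known results. The first follows from symmetrization and contraction \cite{LT}.

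\begin{proposition}\label{contr}
Let $\zeta_1,\dots,\zeta_m$ be independent square-integrable random vectors and let $\phi:\R\to\R$ be $A$-Lipschitz. Then
\[
\E\sup_{|z|_2=1}\sum_j\big(\phi(\langle\zeta_j,z\rangle)-\E\phi(\langle\zeta_j,z\rangle)\big)\le2A\Big(\sum_j\E|\zeta_j|_2^2\Big)^{1/2}.
\]
\end{proposition}

\begin{proposition}[{\cite[Theorem 5.39]{V}}]\label{signs}
Let $m\ge m'$. With probability at least $1-2e^{-ct^2}$, all singular values of an $m\times m'$ matrix of independent uniform signs lie within $C\sqrt{m'}+t$ of $\sqrt m$.
\end{proposition}

\begin{proposition}[{\cite[Lemma 1]{CLM}}]\label{rew}
For $U\in\R^{p\times r}$ and $\mu>0$ there is a diagonal matrix $0\preceq W\preceq I$, with at most $r/\mu$ diagonal entries different from $1$, such that the orthogonal projection onto the range of $WU$ has all diagonal entries at most $\mu$.
\end{proposition}

\begin{proposition}[PAC-Bayesian inequality, see {\cite[Lemma 1]{A}}]\label{pac}
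Let $G_1,\dots,G_m$ be i.i.d., let $F$ be measurable and let $\pi$ be a probability measure. With probability at least $1-e^{-t}$, every probability measure $\rho$ with finite Kullback--Leibler divergence $\mathrm{KL}(\rho,\pi)$ satisfies
\[
\sum_i\int F(G_i,\vartheta)\,\rho(d\vartheta)\le m\int\log\E e^{F(G_1,\vartheta)}\rho(d\vartheta)+\mathrm{KL}(\rho,\pi)+t .
\]
\end{proposition}

\section{Oracle inequalities}\label{oracle}

Let $q=\delta/4$. In \eqref{imp}, the masks $\Delta_1,\dots,\Delta_L$ have rate $q/L$ and $\Delta$ has rate $q$. The same holds for the masks $\Delta_1',\dots,\Delta_L',\Delta'$ that define $Z'$.

These masks can be simulated from the data. For one entry, the vector $\eta$ of the $2L+2$ independent Bernoulli variables is nonzero with some probability $\delta'\le4q=\delta$. If the entry is observed, then with probability $\delta'/\delta$ we draw $\eta$ from its law given $\eta\ne0$. In all other cases we put $\eta=0$. The resulting masks are independent of each other and of $X$, and they vanish on the missing entries.

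Fix $\varepsilon\in(0,1]$ and take five disjoint blocks of $\lfloor n/5\rfloor$ observations. Let $\hat G_j(B)$ be the average of the matrices \eqref{G} over block $j$.

\medskip\noindent\emph{Step 1.} If $k=0$, put $\hat B=0$. Otherwise take $L$ disjoint groups of size $\nu=\lfloor n/(5L)\rfloor$ in block 1 and put $B_0=0$. For $l=1,\dots,L$, apply \eqref{imp} with $B=B_{l-1}$ to group $l$. Discard the $\lfloor\nu/(4\kappa)\rfloor$ observations with the largest values of $t_i=|\Delta_i'R_i|_2^2$, breaking ties by index. With $\mathcal I$ the set of remaining indices, choose
\begin{equation}\label{sdp}
B_l\in\operatorname*{argmax}_{B\in\B}\ \sum_{i\in\mathcal I}Z_i^\top BZ_i .
\end{equation}
Put $\hat B=B_L$.

\medskip\noindent\emph{Step 2.} Let $\hat T$ be the average of $|Y_i|_2^2/\delta$ over block 2, and let $\hat\lambda=6400\kappa\hat T/(\varepsilon N)$. Let $H$ be the spectral projection of $\hat G_3(0)$ for the eigenvalues outside $[-\hat\lambda,\hat\lambda]$. Form
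\[
S_2=(I-\hat B)\hat G_4(\hat B)(I-\hat B),\qquad S_1=\hat G_4(\hat B)-S_2,\qquad S_3=\hat G_4(0)-H^\perp\hat G_4(0)H^\perp .
\]

\noindent\emph{Step 3.} If $N<1$, take $S_1$. If $N\ge1$, take the Frobenius projection of $\hat G_5(\hat B)$ onto the linear span $\mathcal V$ of $S_1,S_2,S_3$. The estimator $\hat\Sigma$ is the projection of this matrix onto $\mathcal S_p$.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and let $n\ge5$, $p\ge1$, $\delta\in(0,1]$. For all $a,T,\tau$ such that $\Sigma\in\mathcal C(a,T,\tau)$,
\begin{equation}\label{m1}
\E\|\hat\Sigma-\Sigma\|_2\le C\psi(a,T,\tau),
\end{equation}
where
\[
\psi^2(a,T,\tau)=\frac{T^2}{n}+\frac{T\tau}{\delta n}+\tau\min\Big\{a,\frac{\tau}{1+\delta^2n}\Big\}.
\]
If $\delta^2n\ge1$, then also
\begin{equation}\label{m2}
\E\|\hat\Sigma-\Sigma\|_2^2\le\Big(1+\varepsilon+\frac{C}{\delta^2n}\Big)\inf_{S\in\mathcal S_p}\Big\{\|S-\Sigma\|_2^2+\frac C\varepsilon\,\frac{\tr(S)\tr(\Sigma)}{\delta^2n}\Big\}.
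\end{equation}
\end{theorem}

\begin{enumerate}
\item Inequality \eqref{m1} implies \eqref{simple}. It requires no eigengap and no bound on a condition number. The residual $P^\perp X$ may have any covariance and may depend on $PX$. For example, let $\Sigma=P+Q$, where $P\in\B$ is a projection of rank $r$ and $Q\succeq0$ has trace at most $\delta r$. The squared rate is then $r^2/n$, whereas the remainder in \eqref{old} at rank $r$ is at least of order $r^2\log(2p)/(\delta^2n)$.

\item For a given rank, the best $S$ in \eqref{old} is a spectral truncation of $\Sigma$, and it satisfies $\tr(S)\le\|\Sigma\|_\infty\rank(S)$. So for fixed $\varepsilon$, \eqref{m2} improves the order of the remainder for every $\Sigma$, and the sample size need not exceed the effective rank. Its leading constant is slightly larger than $1$.

\item Bounds in probability follow from the usual median selection \cite{HS}. Compute $\hat\Sigma$ on $\lceil8t\rceil$ disjoint subsamples, and keep the estimate around which the smallest ball contains more than half of the estimates. With probability at least $1-e^{-t}$, its error is at most $12$ times the expected error on one subsample. For $t=\log(2p)$, \eqref{m2} then gives \eqref{old} up to a constant factor, under Assumption \ref{ass} alone.

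\item The computation consists of $L$ semidefinite programs in $p\times p$ matrices, matrix products and eigendecompositions. It takes polynomial time, up to numerical precision.
\end{enumerate}

The main step towards \eqref{m1} is a bound on the imputation error $s(B)=\E|R|_2^2$ of the rule \eqref{imp} on a new observation.

\begin{proposition}\label{learn}
Under Assumption \ref{ass}, $\ \E s(\hat B)\le C\big(\tau(\Sigma)+4^{-L}\tr(\Sigma)\big)$.
\end{proposition}

Theorem \ref{main} also yields a bound in which the eigenvectors do not appear.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, for every integer $0\le r\le k\wedge p$,
\[
\E\|\hat\Sigma-\Sigma\|_2\le\frac C{\sqrt n}\Big(\tr(\Sigma)+\frac1\delta\sum_{j>r}\sigma_j+\frac1\delta\max_{|J|\le r/\mu}\sum_{j\in J}\Sigma_{jj}\Big).
\]
In particular, the bound is $C\tr(\Sigma)/\sqrt n$ for every correlation matrix with $\sum_{j>r}\sigma_j\le\delta p$ for some $r\le k\wedge\mu\delta p$.
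\end{corollary}

For the spectral norm we combine Step 1 with the matrix mean estimator of Catoni and Giulini \cite{CG}.

\begin{proposition}\label{spec}
Let Assumption \ref{ass} hold, $n\ge5$, $\beta\in(0,1)$ and $L\ge\log(eT/(\delta a))$. There is an estimator $\check\Sigma$ such that, whenever $\Sigma\in\mathcal C(a,T,\tau)$, with probability at least $1-\beta$,
\[
\|\check\Sigma-\Sigma\|_\infty\le C(\kappa,\beta)\,\psi_\infty,\qquad
\psi_\infty^2=\frac1n\Big(a+\frac{a\wedge\tau}{\delta}\Big)\Big(T+\frac\tau\delta\Big).
\]
\end{proposition}

For $\tau=T$ this is the rate of \cite{A}, and for $\tau\le\delta a$ it is the complete-data rate $\sqrt{aT/n}$. Unlike $\hat\Sigma$, the estimator $\check\Sigma$ uses $a,T,\tau,\beta$, and we do not claim that it is tractable.

\section{Lower bounds}\label{lower}

In this section $X\sim N(0,\Sigma)$, and the infima run over all estimators, possibly randomized.

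\begin{theorem}\label{low}
Let $k\ge2$, $p\ge2\lceil T/a\rceil\lceil1/\mu\rceil$ and $T_*=T\wedge ka$. Then
\begin{equation}\label{l1}
\inf_{\tilde\Sigma}\sup_{\Sigma\in\mathcal C(a,T,\tau)}\P_\Sigma\big(\|\tilde\Sigma-\Sigma\|_2\ge c\,\psi(a,T_*,\tau)\big)\ge\frac1{16},
\end{equation}
and the minimax value of $\E\|\tilde\Sigma-\Sigma\|_2$ over $\mathcal C(a,T,\tau)$ is of order $\psi(a,T_*,\tau)$. If moreover $T/a\le k\wedge\delta^2n$, then
\begin{equation}\label{l2}
\inf_{\tilde\Sigma}\sup_{\Sigma\in\mathcal C(a,T,\tau)}\P_\Sigma\big(\|\tilde\Sigma-\Sigma\|_\infty\ge c\,\psi_\infty\big)\ge\frac1{16}.
\end{equation}
\end{theorem}

The truncation $T_*$ appears because a subspace of dimension $k$ carries variance at most $ka$.

It remains to see whether larger values of $k$ and $\mu$ could be used in Definition \ref{def}. Let $\mathcal L_p(r,\mu')$ consist of the nonzero $\Sigma\in\mathcal S_p$ of rank at most $r$ whose range projection has diagonal entries at most $\mu'$. Put
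\[
\mathcal R(r,\mu')=\sup_p\ \inf_{\tilde\Sigma}\ \sup_{\Sigma\in\mathcal L_p(r,\mu')}\frac{\E\|\tilde\Sigma-\Sigma\|_2}{\tr(\Sigma)} .
\]
Take $\kappa=3$ and the default $L$. Theorem \ref{main} gives $\mathcal R(k,\mu)\le C/\sqrt n$.

\begin{theorem}\label{thr}
{\rm(i)} If $\delta n\ge1$, then $\mathcal R(\lceil2\delta n\rceil,\mu')\ge c/\sqrt{\delta n}$ for every $\mu'>0$.

{\rm(ii)} If $\delta$ is below an absolute constant and $n\ge n_0(\delta)$, then
\[
\mathcal R\Big(k,\frac{32\,\delta}{\log(1/\delta)}\Big)\ge\frac{c\,\delta^{-1/8}}{\sqrt n}.
\]
\end{theorem}

Thus $\delta/\log(1/\delta)$ is the exact order of coherence at which the complete-data rate is lost. The threshold on the dimension is optimal up to a factor of order $\log^2(e/\delta)$. We do not know whether this factor can be removed.

\section{Proofs}\label{proofs}

In Sections \ref{pfmain} and \ref{pflearn} we take $a=\|\Sigma\|_\infty$, $T=\tr(\Sigma)$ and $\tau=\tau(\Sigma)$, which suffices because $\psi$ is monotone. For $B\in\B$ we write
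\[
\bar B=I-B,\qquad \Sigma_B=\bar B\Sigma\bar B,\qquad f(B)=\tr(\Sigma\bar B),
\]
so that $\tr(\Sigma_B)\le f(B)\le T$.

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

We need two lemmas, together with Proposition \ref{learn}, which is proved in the next subsection.

\begin{lemma}\label{mom}
Fix $B\in\B$. Let $D=\diag(\E RR^\top)$, $s=s(B)=\tr D$ and $\Gamma=\E ZZ^\top$. Then $\E G(B)=\Sigma$, $\Gamma=\Sigma+(q^{-1}-1)D$, and
\begin{equation}\label{sb}
\tr(\Sigma_B)\le s\le\tfrac43f(B)+4^{-L}T,\qquad \|D\|_m\le2\|\Sigma\|_m\quad(m=1,2,\infty).
\end{equation}
For all matrices $A_1,A_2$ with $p$ columns and all symmetric $U$,
\begin{align}
\E\|A_1G(B)A_2^\top\|_2^2&\le\kappa\tr(A_1\Gamma A_1^\top)\tr(A_2\Gamma A_2^\top),\label{v1}\\
\E\big(\tr(G(B)U)\big)^2&\le\kappa\|\Gamma\|_2^2\|U\|_2^2 .\label{v2}
\end{align}
\end{lemma}

\begin{proof}
We have $Z=X+(\Delta-I)R$, where $\Delta-I$ is independent of $(X,R)$ and has independent centered diagonal entries of variance $q^{-1}-1$. This gives $\E[Z\mid X]=X$ and the formula for $\Gamma$. Since $Z$ and $Z'$ are independent given $X$, we get $\E G(B)=\Sigma$.

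The residuals satisfy
\[
X-M_l=\bar BX+B(I-\Delta_l)(X-M_{l-1}),
\]
and the last term is centered given $X$ and the earlier masks. Let $d_l$ be the vector of second moments of the coordinates of $X-M_l$, and let $d$ be the diagonal of $\Sigma_B$. Then
\[
d_l=d+(L/q-1)(B\circ B)\,d_{l-1},
\]
where $\circ$ is the entrywise product. The symmetric nonnegative matrix $B\circ B$ has row sums $(B^2)_{jj}\le B_{jj}\le\mu$, so its norm on every $\ell_m$ is at most $\mu$. Since $L\mu/q=4c_0\le1/4$, we obtain $|d|_m\le|d_L|_m\le\frac43|d|_m+4^{-L}|d_0|_m$. This proves \eqref{sb}.

For fixed masks, $Z$ is linear in $X$. Hence $\E[|A_1Z|_2^2\mid X]$ is a nonnegative quadratic form in $X$. Conditional independence and \eqref{quad} give
\[
\E|A_1Z|_2^2|A_2Z'|_2^2\le\kappa\tr(A_1\Gamma A_1^\top)\tr(A_2\Gamma A_2^\top),
\]
and \eqref{v1} follows by convexity. If $U=\sum_ju_jv_jv_j^\top$ is a spectral decomposition, then by \eqref{v1} the $L^2$-norm of $\tr(G(B)U)$ is at most $\sqrt\kappa\sum_j|u_j|\,v_j^\top\Gamma v_j\le\sqrt\kappa\,\|U\|_2\|\Gamma\|_2$.
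\end{proof}

For a block average, \eqref{v1} and \eqref{v2} hold with $\hat G_j(B)-\Sigma$ on the left and an extra factor $10/n$ on the right. Write $A^\circ=\frac12(A+\diag A)$.

\begin{lemma}\label{split}
Let $\hat G=\Sigma+E$ and $\hat G'=\Sigma+E'$, where $E,E'$ are independent centered symmetric matrices with $\E E^2\preceq\lambda_0\Sigma^\circ$ and $\E E'^2\preceq\lambda_0\Sigma^\circ$. Let $\lambda\ge10\lambda_0>0$, and let $H$ be the spectral projection of $\hat G$ for the eigenvalues outside $[-\lambda,\lambda]$. Then
\[
\E\|\hat G'-H^\perp\hat G'H^\perp-\Sigma\|_2^2\le\Big(1+\frac{5\lambda_0}{\lambda}\Big)\sum_j\sigma_j\min\{\sigma_j,2\lambda\}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $\Sigma$ for the eigenvalues above $2\lambda$. Put $\Sigma_1=\Sigma\Pi$, $\Sigma_2=\Sigma\Pi^\perp$, $h=\tr\Sigma_1$ and $g=\|\Sigma_2\|_2^2$. The rank $r$ of $\Pi$ is at most $h/(2\lambda)$, and the sum in the statement equals $g+2\lambda h$.

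Since $\|E'-H^\perp E'H^\perp\|_2^2\le2\|HE'\|_2^2$, the risk given $H$ is at most
\begin{equation}\label{bv}
\|H^\perp\Sigma\|_2^2+2\lambda_0\tr(H\Sigma^\circ).
\end{equation}
We have $H^\perp\Sigma\Pi=H^\perp\hat G\Pi-H^\perp E\Pi$ and $\|H^\perp\hat G\|_\infty\le\lambda$. Also $\tr(\Sigma^\circ\Pi)=\tr(\Sigma\Pi^\circ)\le h$, because $0\preceq\Pi^\circ\preceq I$ and $\tr\Pi^\circ=r$. Therefore
\[
\E\|H^\perp\Sigma\|_2^2\le g+2\lambda^2r+2\E\|E\Pi\|_2^2\le g+\lambda h+2\lambda_0h .
\]

For the second term of \eqref{bv}, let $F=\{w\in\operatorname{range}H:\Pi w=0\}$, and let $H_0$ be the projection onto $\hat GF$. The matrix $\hat G$ is invertible on the range of $H$, so $H-H_0$ is a projection of rank at most $r$. Every $v\in\hat GF$ equals $(\Sigma_2+E)w$ for a unique $w\in F$, and $|w|_2\le|v|_2/\lambda$. Thus $H_0=(\Sigma_2+E)W$ with $\|W\|_\infty\le1/\lambda$, and
\[
H_0=H_0H_0^\top\preceq\lambda^{-2}(\Sigma_2+E)^2 .
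\]
Now $\tr\Sigma_1^\circ=h$, $\|\Sigma_2^\circ\|_\infty\le2\lambda$ and $\|\Sigma_2^\circ\|_2^2\le g$. It follows that
\begin{align*}
\E\tr(H\Sigma^\circ)&\le h+2\lambda r+\lambda^{-2}\tr\big((\Sigma_2^2+\lambda_0\Sigma^\circ)\Sigma_2^\circ\big)\\
&\le2h+\lambda^{-2}\big(2\lambda g+2\lambda_0\lambda h+\lambda_0g\big).
\end{align*}
With $x=\lambda_0/\lambda\le1/10$, the expectation of \eqref{bv} is therefore at most
\[
(1+4x+2x^2)g+(1+6x+4x^2)\lambda h\le(1+5x)g+2\lambda h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The final projection onto $\mathcal S_p$ does not increase the error. We first condition on $\hat B=B$ and use the notation of Lemma \ref{mom}. If $N\ge1$, then Pythagoras' theorem, the independence of block 5 and \eqref{v2} give
\begin{equation}\label{agg}
\E\|\hat\Sigma-\Sigma\|_2^2\le\E\operatorname{dist}^2(\Sigma,\mathcal V)+\frac{30\kappa}{n}\|\Gamma\|_2^2 .
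\end{equation}

\emph{Proof of \eqref{m1}.} Since $s\le2T$ and $(B^2)_{jj}\le\mu\le q/4$, we have
\[
\tr\Gamma\le T+4s/\delta,\qquad \tr(B\Gamma B)\le T+\mu s/q\le2T,\qquad \tr(\bar B\Gamma\bar B)\le5s/\delta .
\]
With $E=\hat G_4(B)-\Sigma$, we have $S_1-(\Sigma-\Sigma_B)=BE+\bar BEB$ and $S_2-\Sigma_B=\bar BE\bar B$. By \eqref{v1},
\[
\E\|S_1-(\Sigma-\Sigma_B)\|_2^2\le\frac{CT(T+s/\delta)}{n},\qquad \E\|S_2-\Sigma_B\|_2^2\le\frac{Cs^2}{N}.
\]
By \eqref{sb}, both $\|\Sigma_B\|_2^2$ and $\|D\|_2^2$ are at most $2s(a\wedge s)$. In particular, the last term of \eqref{agg} is at most $CT^2/n+Cs(a\wedge s)/N$.

If $N\ge1$, we use that $S_1$ and $S_1+S_2$ belong to $\mathcal V$. If $N<1$, we use the bound for $S_1$ directly. In both cases
\[
\E\big[\|\hat\Sigma-\Sigma\|_2\mid\hat B\big]\le C\Big(\frac T{\sqrt n}+\sqrt{\frac{Ts}{\delta n}}+\min\Big\{\sqrt{as},\frac{s}{\sqrt{1+N}}\Big\}\Big).
\]
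The right side is increasing, concave and subadditive in $s$. Proposition \ref{learn} gives $\E s\le C(\tau+\delta T)$, and at $s=\delta T$ the right side is at most $CT/\sqrt n$. Jensen's inequality now gives \eqref{m1}.

\emph{Proof of \eqref{m2}.} For $B=0$ we have $D=\diag\Sigma$, $\Gamma\preceq8\Sigma^\circ/\delta$ and $\tr\Gamma=4T/\delta$. By \eqref{v1} with $A_1$ a row vector and $A_2=I$, the matrices $\hat G_3(0)$ and $\hat G_4(0)$ satisfy the assumptions of Lemma \ref{split} with $\lambda_0=320\kappa T/N$.

Since $\E|Y_1|_2^4\le\delta\kappa T^2$, Chebyshev's inequality shows that $|\hat T-T|\le T/2$ except with probability $40\kappa/(\delta n)\le C/N$. On this event $10\lambda_0/\varepsilon\le\hat\lambda\le30\lambda_0/\varepsilon$, and we apply Lemma \ref{split} to $S_3\in\mathcal V$. Off this event we use $0\in\mathcal V$. For every value of $\hat B$, \eqref{sb} gives $\|\Gamma\|_2\le9\|\Sigma\|_2/\delta$. So \eqref{agg} yields, for every $b\ge60\lambda_0/\varepsilon$,
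\[
\E\|\hat\Sigma-\Sigma\|_2^2\le\Big(1+\frac\varepsilon2\Big)\sum_j\sigma_j(\sigma_j\wedge b)+\frac{C_1}{N}\sum_j\sigma_j^2 .
\]
Take $b=\max\{60\lambda_0,2C_1T/N\}/\varepsilon$. Then $C_1\sigma_j^2/N\le\varepsilon b\sigma_j/2$ for all $j$. Using this when $\sigma_j>b$, we bound the right side by $(1+\varepsilon+C_1/N)\sum_j\sigma_j(\sigma_j\wedge b)$. Finally, $x(x\wedge b)\le(y-x)^2+2by$ for all $x,y\ge0$. By the Hoffman--Wielandt inequality,
\[
\sum_j\sigma_j(\sigma_j\wedge b)\le\|S-\Sigma\|_2^2+2b\tr S\qquad\text{for all }S\in\mathcal S_p.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{learn}}\label{pflearn}

If $k=0$, then $s(\hat B)=T=\tau$. Assume $k\ge1$. Then $\nu\ge n/(10L)$, and hence
\begin{equation}\label{knu}
k\le10\mu\nu,\qquad \nu\ge L/(10c_0).
\end{equation}
We show that each round contracts $f$, up to an additive error. The point is that no matrix in $\B$ can fit much of the noise created by the masks. The first lemma uses the Gaussian rounding of \cite{N}; see \cite{GV} for a related use of Grothendieck's inequality.

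\begin{lemma}\label{noise}
Let $\Xi$ be a $\nu\times p$ matrix with independent centered entries $\xi_{ij}$. Put $v_1=\max_i\sum_j\E\xi_{ij}^2$ and $v_2=\sum_{i,j}\E\xi_{ij}^2$. Then
\[
\E\sup_{B\in\B}\tr(\Xi B\Xi^\top)\le15(kv_1+\mu v_2).
\]
\end{lemma}

\begin{proof}
Let $F$ be the supremum of $|\Xi x|_2$ over all $x$ with $|x|_\infty^2\le\mu$ and $|x|_2^2\le k$. For $B\in\B$, draw $g\sim N(0,B)$ and put $x_j=\sqrt{B_{jj}}\sign(g_j)$. This $x$ satisfies both constraints, and $\E xg^\top=\sqrt{2/\pi}\,B$. So $\E xx^\top-\frac2\pi B$ is the covariance matrix of $x-\sqrt{2/\pi}\,g$, and it is positive semidefinite. Hence $\tr(\Xi B\Xi^\top)\le\frac\pi2F^2$.

For $\gamma>0$ let $\phi(y)=\max_{|x|\le\sqrt\mu}(xy-\gamma x^2/2)$. This function is $\sqrt\mu$-Lipschitz, and $\phi(y)\le y^2/(2\gamma)$. If $\zeta_j$ are the columns of $\Xi$, then
\[
F\le\frac{\gamma k}2+\sup_{|z|_2=1}\sum_j\phi(\langle\zeta_j,z\rangle),\qquad
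\sup_{|z|_2=1}\sum_j\E\phi(\langle\zeta_j,z\rangle)\le\frac{v_1}{2\gamma}.
\]
Proposition \ref{contr} and optimization in $\gamma$ give $\E F\le\sqrt{kv_1}+2\sqrt{\mu v_2}$. As $F$ is $\sqrt\mu$-Lipschitz in each entry, the Efron--Stein inequality gives $\operatorname{Var}F\le\mu v_2$. Thus $\E F^2\le2kv_1+9\mu v_2$.
\end{proof}

From now on consider round $l$, conditionally on $B_{l-1}$, and put $s=s(B_{l-1})$. We have $Z_i=X_i+\xi_i$ with $\xi_i=(\Delta_i-I)R_i$, and $\E t_i=s/q$. Define
\[
\theta=8\kappa s/q,\qquad h_0=2\log(e/\mu),\qquad \Lambda=\sup_{B\in\B}\sum_{i:\,t_i\le\theta}\xi_i^\top B\xi_i .
\]

\begin{lemma}\label{trim}
$\E\Lambda\le Ch_0\mu\nu s/q$.
\end{lemma}

\begin{proof}
We may assume $s>0$. Put $y_{ij}=(R_i^{(j)})^2/(q^2\theta)$ and $h_i=q\sum_j(y_{ij}\wedge1)$ for $1\le i\le\nu$. Given $R_i$, the variable $t_i/\theta$ is a sum of the $y_{ij}$ with independent Bernoulli$(q)$ coefficients. Since $1-e^{-y}\ge(y\wedge1)/2$,
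\begin{equation}\label{pass}
\P(t_i\le\theta\mid R_i)\le e\prod_j\big(1-q(1-e^{-y_{ij}})\big)\le e^{1-h_i/2}.
\end{equation}
We split the matrix with rows $\xi_i$ into three parts. At the cost of a factor $3$, we bound the supremum for each part separately.

\emph{Rows with $h_i>h_0$.} Use $B\preceq I$. Given $R_i$, the variables $t_i$ and $\xi_i$ are independent and $\E[|\xi_i|_2^2\mid R_i]\le|R_i|_2^2/q$. By \eqref{pass}, the expected contribution is at most $e^{1-h_0/2}\nu s/q=\mu\nu s/q$.

\emph{Entries with $h_i\le h_0$ and $y_{ij}>1$.} Use $x^\top Bx\le\mu|x|_1^2$. A row has at most $h_0/q$ such entries, and $\E[|\xi_i^{(j)}|\mid R_i]\le2|R_i^{(j)}|$. By independence and the Cauchy--Schwarz inequality, the squared $\ell_1$-norm of this part of row $i$ has conditional mean at most $(1+4h_0)|R_i|_2^2/q$. The expected contribution is at most $(1+4h_0)\mu\nu s/q$.

\emph{Entries with $h_i\le h_0$ and $y_{ij}\le1$.} Drop the restriction $t_i\le\theta$ and apply Lemma \ref{noise} given all the $R_i$. The variances in row $i$ sum to at most $q\theta\sum_{j:y_{ij}\le1}y_{ij}\le\theta h_0$. The expected contribution is at most $15(k\theta h_0+\mu\nu s/q)$.

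The lemma follows because $k\le10\mu\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{learn}]
Let $P$ attain the minimum defining $\tau$. Put $U_i=PX_i$ and $V_i=P^\perp X_i$, so that $\E|V_i|_2^2=\tau$. Write $U_i=FW_i$, where $F$ has $\rank(P\Sigma P)\le k$ columns and $W_i$ is a linear image of $X_i$ with identity covariance. Put $A=I-B_l$ and $u=\tr(F^\top AF)$. Since $0\preceq A\preceq I$,
\begin{equation}\label{fu}
f(B_l)\le2u+2\tau .
\end{equation}
If $P\Sigma P=0$, then $u=0$. Otherwise we bound $u$ on the intersection of two events.

Let $\phi(x)=x^2\wedge\kappa$. It is $2\sqrt\kappa$-Lipschitz and $\phi(x)\ge x^2-x^4/(4\kappa)$, so $\E\phi(\langle W_i,z\rangle)\ge3/4$ for every unit vector $z$. We argue as in the small-ball method \cite{KM}. Proposition \ref{contr} for $-\phi$ gives
\[
\E\inf_{|z|_2=1}\frac1\nu\sum_{i=1}^\nu\phi(\langle W_i,z\rangle)\ge\frac34-4\sqrt{\frac{\kappa k}{\nu}}\ge\frac58
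\]
for small $c_0$. By the bounded differences inequality, the infimum is at least $1/2$ except with probability $e^{-\nu/(32\kappa^2)}$. The discarded observations contribute at most $\nu/4$ to the sum. So on this event
\begin{equation}\label{e1}
\sum_{i\in\mathcal I}W_iW_i^\top\succeq\frac\nu4I .
\end{equation}
Next, $\P(t_i>\theta)\le1/(8\kappa)$ by Markov's inequality. By Hoeffding's inequality, at most $\nu/(4\kappa)$ of the $t_i$ exceed $\theta$, except with probability $e^{-\nu/(32\kappa^2)}$. In that case
\begin{equation}\label{e2}
t_i\le\theta\quad\text{for all }i\in\mathcal I .
\end{equation}
Let $\mathcal A$ be the event that \eqref{e1} and \eqref{e2} hold. By \eqref{knu}, $\P(\mathcal A^c)\le4^{-L}/2$ for small $c_0$.

All sums below run over $\mathcal I$. Since $P\in\B$, \eqref{sdp} gives $\sum Z_i^\top AZ_i\le\sum Z_i^\top P^\perp Z_i$. Substituting $Z_i=U_i+\zeta_i$ with $\zeta_i=V_i+\xi_i$, we get on $\mathcal A$
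\[
\sum U_i^\top AU_i+2\sum U_i^\top A\zeta_i\le\sum\zeta_i^\top(B_l-P)\zeta_i\le2\sum|V_i|_2^2+2\Lambda .
\]
Let $Q=\sum\xi_iW_i^\top$. Then $|\sum U_i^\top A\xi_i|\le\|AF\|_2\|Q\|_2\le\sqrt u\,\|Q\|_2$. Also $2|U_i^\top AV_i|\le\frac12U_i^\top AU_i+2|V_i|_2^2$. Together with \eqref{e1}, this yields
\[
\frac{\nu u}8\le\frac12\sum U_i^\top AU_i\le4\sum|V_i|_2^2+2\sqrt u\,\|Q\|_2+2\Lambda .
\]
Hence on $\mathcal A$,
\[
u\le\frac{64}\nu\sum|V_i|_2^2+\frac{256}{\nu^2}\|Q\|_2^2+\frac{32}\nu\Lambda .
\]

The set $\mathcal I$ is determined by the $t_i$. Given all $(X_i,R_i,t_i)$, the $\xi_i$ are independent and centered. Moreover $\E[|R_i|_2^2\mid X_i]$ is a nonnegative quadratic form in $X_i$. By \eqref{quad},
\[
\E\|Q\|_2^2\le\frac\nu q\,\E|W_1|_2^2|R_1|_2^2\le\frac{\kappa\nu ks}q .
\]
Since $h_0\le4L\log(e/c_0)$ and $\mu/q=4c_0/L$, Lemma \ref{trim} and \eqref{knu} give
\[
\E[u\mathbf 1_{\mathcal A}]\le64\tau+Ch_0\mu s/q\le64\tau+Cc_0\log(e/c_0)\,s,
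\]
where $C$ does not depend on $c_0$. We now fix $c_0$ small enough for the earlier requirements and for the last term to be at most $s/16$. By \eqref{fu}, the bound $f\le T$ and \eqref{sb},
\[
\E[f(B_l)\mid B_{l-1}]\le130\tau+\frac s8+\frac{4^{-L}T}2\le\frac{f(B_{l-1})}4+130\tau+4^{-L}T .
\]
Iterating from $f(B_0)=T$ gives $\E f(\hat B)\le C(\tau+4^{-L}T)$. One more application of \eqref{sb} completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

Let the columns of $U$ be $r$ leading orthonormal eigenvectors of $\Sigma$, and take $W$ from Proposition \ref{rew}. The projection onto the range of $WU$ belongs to $\B$. Since $X-WUU^\top X=(I-W)X+W(I-UU^\top)X$,
\[
\tau(\Sigma)\le\E|X-WUU^\top X|_2^2\le2\sum_{j:W_{jj}\ne1}\Sigma_{jj}+2\sum_{j>r}\sigma_j .
\]
Now apply \eqref{simple}. For the correlation matrices in the statement, the right side is at most $4\delta p=4\delta\tr(\Sigma)$.\qed

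\subsection{Proof of Proposition \ref{spec}}

Here constants may also depend on $\beta$. The condition on $L$ gives $4^{-L}T\le\delta a$. By Proposition \ref{learn} and Markov's inequality, $s(\hat B)\le C(\tau+\delta a)$ with probability at least $1-\beta/2$. Condition on such a $\hat B$. By Lemma \ref{mom},
\[
\|\Gamma\|_\infty\le A:=C\Big(a+\frac{a\wedge\tau}\delta\Big),\qquad \tr\Gamma\le A':=C\Big(T+\frac\tau\delta\Big),
\]
with the same constant, so that $b=A'/A\ge1$.

Let $\chi(x)=\sign(x)\log(1+|x|+x^2/2)$, which satisfies $e^{\chi(x)}\le1+x+x^2/2$. Let $\rho_{u,v}=N(u,I/b)\otimes N(v,I/b)$ and $\gamma=A^{-1}\sqrt{b/n}$. With $G_1,\dots,G_m$ the matrices $G(\hat B)$ of block 5, define for unit vectors $u,v$
\[
\hat g(u,v)=\frac1{m\gamma}\sum_{i=1}^m\int\chi(\gamma\,x^\top G_iy)\,\rho_{u,v}(dx,dy).
\]
We have $\mathrm{KL}(\rho_{u,v},\rho_{0,0})=b$. By \eqref{v1}, $\int\E(x^\top G_1y)^2d\rho_{u,v}\le\kappa(A+A'/b)^2=4\kappa A^2$. Proposition \ref{pac} shows that with probability at least $1-\beta/2$, for all unit $u,v$,
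\[
\hat g(u,v)-u^\top\Sigma v\le2\kappa\gamma A^2+\frac{b+\log(2/\beta)}{m\gamma}\le C\sqrt{\frac{AA'}n}.
\]
The left side is odd in $u$, so the bound holds for its absolute value. It remains to let $\check\Sigma$ minimize $\sup_{u,v}|\hat g(u,v)-u^\top Sv|$ over $S\in\mathcal S_p$.\qed

\subsection{Proof of Theorem \ref{low}}

We use a form of Assouad's lemma (cf.\ \cite{T}) that tolerates a few missing vertices.

\begin{lemma}\label{assouad}
Let $\mathcal E$ contain at least three quarters of $\{-1,1\}^M$. Suppose that the laws $\P_\omega$ and $\P_{\omega'}$ are within total variation distance $1/2$ whenever $\omega,\omega'\in\mathcal E$ differ in one coordinate. Then for every estimator $\hat\omega$ there is $\omega\in\mathcal E$ such that, with $\P_\omega$-probability at least $1/16$, $\hat\omega$ and $\omega$ differ in at least $M/16$ coordinates.
\end{lemma}

\begin{proof}
In each direction, at least $2^M/4$ edges of the cube have both ends in $\mathcal E$. On each such edge, the two probabilities of error in that coordinate sum to at least $1/2$. So for some $\omega\in\mathcal E$ the expected number of errors is at least $M/8$. This number never exceeds $M$, and the claim follows.
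\end{proof}

\emph{A two-block model.} Let $(W^{(1)},W^{(2)})\in\R^{m_1}\times\R^{m_2}$ be centered Gaussian with covariance
\[
\Omega_\omega=\begin{pmatrix}I&\gamma\omega\\ \gamma\omega^\top&I\end{pmatrix},\qquad \omega\in\{-1,1\}^{m_1\times m_2},
\]
and let $X=(\sqrt{s_1}J_1W^{(1)},\sqrt{s_2}J_2W^{(2)},0)$. Each block is of one of two types.
\begin{itemize}
\item In a \emph{localized} block, $J_i$ is the identity, and we set $\pi_i=\delta$.
\item In a \emph{spread} block, $J_i$ repeats each coordinate $K=\lceil1/\mu\rceil$ times and divides by $\sqrt K$, and we set $\pi_i=1$.
\end{itemize}
In both cases $J_i$ is an isometry. Put $\gamma^2=c_1/\max\{m_1,m_2,n\pi_1\pi_2\}$ with a small absolute constant $c_1$. By Proposition \ref{signs}, the set $\mathcal E=\{\omega:\|\gamma\omega\|_\infty\le1/2\}$ contains three quarters of the cube. We use only $\omega\in\mathcal E$.

Reveal $W^{(i)}$ entirely for each spread block, which can only increase total variation distances. Given the indicators, an observation is then a Gaussian vector whose covariance is a principal submatrix of $\Omega_\omega$, with spectrum in $[1/2,3/2]$. The Kullback--Leibler divergence between two such laws is at most a constant times the squared Frobenius distance of the covariances. Changing one sign changes two entries by $2\gamma$, and they belong to the submatrix with probability $\pi_1\pi_2$. So the total divergence is at most $Cn\pi_1\pi_2\gamma^2\le Cc_1$. By Pinsker's inequality, Lemma \ref{assouad} applies.

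Apply it to the signs of $J_1^\top\tilde\Sigma_{12}J_2$, where $\tilde\Sigma_{12}$ is the off-diagonal block of an estimator. The target matrix is $\sqrt{s_1s_2}\,\gamma\omega$, and the error matrix has rank at most $m_1\wedge m_2$. Hence for some $\omega\in\mathcal E$, with probability at least $1/16$,
\begin{equation}\label{block}
\|\tilde\Sigma-\Sigma\|_2^2\ge\frac{m_1m_2s_1s_2\gamma^2}{16},\qquad
\|\tilde\Sigma-\Sigma\|_\infty^2\ge\frac{(m_1\vee m_2)s_1s_2\gamma^2}{16}.
\end{equation}

\emph{Choice of the blocks.} A spread block has size $m=\max\{1,\lfloor T_*/(2a)\rfloor\}$ and variance $s=a/2$. Then $2m\le k\le\delta n$ and $T_*/8\le ms\le T/2$. A localized block, needed only if $\tau>0$, has size $m'=\lceil\tau/a\rceil$ and variance $s'=\tau/(2m')$. Then $(a\wedge\tau)/4\le s'\le a/2$.

The projection onto the ranges of the $J_i$ of the spread blocks belongs to $\B$, and it leaves variance at most $\tau$. So every pairing of blocks gives matrices in $\mathcal C(a,T,\tau)$. The pairings spread--spread, spread--localized and localized--localized give, up to constants, the squared Frobenius bounds
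\[
\frac{T_*^2}{n},\qquad \frac{T_*\tau}{m'\vee\delta n},\qquad \frac{\tau^2}{m'\vee N}\ge c\,\tau\min\Big\{a,\frac\tau{1+N}\Big\}.
\]
If $m'\le\delta n$, these are the three terms of $\psi^2(a,T_*,\tau)$. If $m'>\delta n\ge2$, then $T_*\le\delta na\le2\tau$. In that case
\[
\frac{T_*\tau}{\delta n}\le\tau\min\Big\{a,\frac{4\tau}{1+N}\Big\},
\]
so the third bound covers the second term. This proves \eqref{l1}.

If $T/a\le k\wedge N$, then $T_*=T$ and $m,m'\le2N$, so that $\gamma^2\ge c/(n\pi_1\pi_2)$. Up to constants, the three pairings give the squared spectral bounds
\[
\frac{aT}n,\qquad\frac{(a\wedge\tau)T}{\delta n},\qquad\frac{(a\wedge\tau)\tau}{\delta^2n}.
\]
As $a\tau\le(a\wedge\tau)T$, their sum is at least $\psi_\infty^2/2$. This proves \eqref{l2}.

\emph{The matching Frobenius upper bound.} Every $\Sigma$ in the class has trace at most $T_*+\tau$. If $\tau\le T_*$, we apply \eqref{m1}. If $\tau>T_*$, then $\tr(\Sigma)\le2\tau$ and $\|\Sigma\|_2^2\le4\tau(a\wedge\tau)$. We then use the estimator $0$ if $N<1$, and \eqref{m2} with $S=0$ and $S=\Sigma$ if $N\ge1$.\qed

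\subsection{Proof of Theorem \ref{thr}}

Both parts use the following model. Let $W\sim N(0,I_d)$ and $\Phi\in\R^{p'\times d}$. The vector $X=FW$ consists of $K$ copies of $W$ followed by $\Phi W$. Since $F^\top F\succeq KI$, the range projection of $\Sigma=FF^\top$ has diagonal entries at most $K^{-1}$ times the largest squared row norm of $F$. The matrix $\Sigma$ contains $K$ disjoint copies of $\Phi$. Averaging the corresponding blocks of an estimator $\tilde\Sigma$ gives $\tilde\Phi$ with
\begin{equation}\label{red}
\|\tilde\Sigma-\Sigma\|_2^2\ge K\|\tilde\Phi-\Phi\|_2^2 .
\end{equation}

(i) Take $d=\lceil2\delta n\rceil$, $K=\lceil1/\mu'\rceil$ and $p'=dK$. Draw the rows of $\Phi$ independently and uniformly from the unit sphere. Then $\Sigma\in\mathcal L_p(d,\mu')$ and $\tr(\Sigma)=2dK$.

Reveal $W_1,\dots,W_n$. A row of $\Phi$ enters the data only through its projection onto the span of those $W_i$ for which its coordinate is observed. The orthogonal component is conditionally symmetric, and its expected squared norm is at least $1-\delta n/d\ge1/2$. Hence $\E\|\tilde\Phi-\Phi\|_2^2\ge p'/2$ for every estimator. We may project the rows of $\tilde\Phi$ onto the unit ball, after which $\|\tilde\Phi-\Phi\|_2\le2\sqrt{p'}$. So $\E\|\tilde\Phi-\Phi\|_2\ge\sqrt{p'}/4$, and \eqref{red} gives $\mathcal R(d,\mu')\ge1/(8\sqrt d)$.

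(ii) With a small absolute constant $c_2$, take
\[
K=\Big\lfloor\frac{\log(1/\delta)}{8\delta}\Big\rfloor,\quad \rho=(1-\delta)^K,\quad r=\Big\lfloor\frac k2\Big\rfloor,\quad d=2r,\quad p'=\Big\lfloor\frac{c_2\rho r}\delta\Big\rfloor,\quad \gamma^2=\frac\rho{200\,\delta n}.
\]
For small $\delta$ we have $\rho\ge\delta^{1/4}$, $p'\le rK$ and $2/K\le32\delta/\log(1/\delta)$. Let $\Phi=(\gamma\omega,\Psi)$, where $\omega$ and $\sqrt r\,\Psi$ are $p'\times r$ sign matrices. The squared row norms of $\Phi$ are at most $2$. So $\Sigma$ belongs to the class, and $\tr(\Sigma)\le4rK$.

For observation $i$, let $A_i$ be the set of observed coordinates of $\Phi W_i$. Let $U_i$ be the set of coordinates in the second half of $W_i$ none of whose $K$ copies is observed. Then $|A_i|\sim\mathrm{Bin}(p',\delta)$ and $|U_i|\sim\mathrm{Bin}(r,\rho)$. By Chernoff's bound, $|A_i|\le2c_2\rho r$ and $|U_i|\ge\rho r/2$ except with probability $2e^{-c\rho r}$. If the signs of $\Psi$ are drawn uniformly and $c_2$ is small, Proposition \ref{signs} then gives
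\begin{equation}\label{good}
\Psi_{A_i,U_i}\Psi_{A_i,U_i}^\top\succeq\frac\rho8I
\end{equation}
except with probability $2e^{-c\rho r}$. For fixed $\delta$, $r$ grows linearly in $n$, so $4ne^{-c\rho r}\le1/4$ for $n\ge n_0(\delta)$. By Fubini's theorem we can fix $\Psi$ such that \eqref{good} holds for all $i$ with probability at least $3/4$ over the indicators.

Reveal all coordinates of $W_i$ outside $U_i$. Given these and the indicators, the observed part of $\Phi W_i$ is Gaussian. Its covariance is the left side of \eqref{good}, and $\omega$ affects only its mean. Changing $\omega_{jl}$ shifts coordinate $j$ of the mean by $\pm2\gamma W_i^{(l)}$ when $j\in A_i$. On the event that \eqref{good} holds for all $i$, the divergence given the indicators is therefore at most $16\gamma^2\rho^{-1}\#\{i:j\in A_i\}$. This quantity has mean $0.08$. By the inequalities of Pinsker and Jensen, the total variation distance between neighbors is at most $1/4+\sqrt{0.04}<1/2$.

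Lemma \ref{assouad} and \eqref{red} now show that for some $\omega$, with probability at least $1/16$,
\[
\frac{\|\tilde\Sigma-\Sigma\|_2^2}{\tr(\Sigma)^2}\ge\frac{K\gamma^2p'r}{16\,(4rK)^2}\ge\frac{c\rho^2}{K\delta^2n}\ge\frac{c\,\delta^{-1/2}}{n\log(1/\delta)}\ge\frac{c\,\delta^{-1/4}}{n}.
\]
This proves (ii).\qed

\end{document}
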